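\documentclass{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}\newcommand{\BC}{\mathbb{C}}
\newcommand{\BT}{\mathbb{T}}\newcommand{\BF}{\mathbb{F}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CR}{\mathcal{R}}
\newcommand{\CP}{\mathcal{P}}\newcommand{\CE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}\newcommand{\fs}{\mathfrak{s}}
\newcommand{\RN}{\mathrm{N}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ki}{K_\infty}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
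\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Local statistics of square roots over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field and $\CO$ be its ring of integers. Consider the square roots in $K\otimes\BR$ of the elements of $\CO$, reduced modulo $\CO$. We prove that their local statistics converge, with a power saving, to those of a random affine $\CO$-lattice. This extends the theorem of Elkies and McMullen from $\BQ$ to every number field. The pair correlation is Poissonian, although the limit law is not. When the radicands are required to be free of small prime factors, we prove that the limit law becomes Poisson.
\end{abstract}

\maketitle

\section{Introduction}

A uniformly distributed sequence on a torus may or may not look random at the scale of its mean spacing. A basic problem is to determine the statistics at this scale for a given arithmetic sequence, and it has been solved for very few of them.

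The best known example is $\sqrt j \bmod 1$. Elkies and McMullen \cite{EM} deduced from Ratner's theorem that its gaps have a limit distribution, which is governed by random affine lattices and is not exponential. El-Baz, Marklof and Vinogradov \cite{EMV} showed that its pair correlation is nevertheless Poissonian once the squares are removed. Browning and Vinogradov \cite{BV} obtained a rate of convergence by developing a method of Str\"ombergsson \cite{St}, and Radziwi\l\l{} and Technau \cite{RT} gave another proof of convergence by the circle method. For related work, see \cite{Ma}, \cite{Pa} and \cite{Vi}. In higher dimensions, Poissonian pair correlation was defined and studied in \cite{HKLSU}, and Parkkonen and Paulin \cite{PP} treated the logarithms of complex lattice points. As far as we know, the local statistics of square roots modulo the integers have not been determined for any field other than $\BQ$.

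In this paper, we solve this problem for all number fields, with no condition on the signature or the class number. The main tools are Weil's bound for exponential sums and Siegel's mean value formula. Our estimates are uniform in a congruence condition on the radicand, so they can be combined with a sieve. The consequences of this appear to be new even over $\BQ$.

\subsection{Main results}
Let $K$ be a number field of degree $n$ and $\CO$ be its ring of integers. Put $\Ki=K\otimes\BR$ and $\BT=\Ki/\CO$. Let $\RN$ denote the absolute value of the norm on $\Ki$, and normalize the Lebesgue measure so that $\vol\BT=1$.

Fix a bounded convex set $D\subset\Ki$ with non-empty interior. For $M\geqslant2$ define
\[
\CR(M)=\{z\in MD : z^2\in\CO,\ z^2\text{ is not a square in }K\},\qquad \nu=\int_D\RN(2u)\,du .
\]
We shall see that $\#\CR(M)\sim\nu M^{2n}$, so the mean spacing of $\CR(M)$ in $\BT$ has order $M^{-2}$. By a \emph{window} we mean a finite union of bounded convex subsets of $\Ki$. For a window $B$ and $x\in\Ki$ let
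\begin{equation}\label{eq:XM}
X_M(x;B)=\#\{(z,m)\in\CR(M)\times\CO : M^2(z-m-x)\in B\}.
\end{equation}
This is a function on $\BT$.

Let $G=\SL_2(\Ki)\ltimes\Ki^2$ act on $\Ki^2$ by affine maps, let $\Gamma=\SL_2(\CO)\ltimes\CO^2$, and let $\mu$ be the invariant probability measure on $G/\Gamma$. Define
\[
\Omega(B)=\{(u,2ub):u\in D\cap\Ki^\times,\ b\in B\},\qquad X(g;B)=\#\big(g\CO^2\cap\Omega(B)\big).
\]
Note that $\vol\Omega(B)=\nu\vol B$. Throughout, we set
\[
\delta=n/(9n+2).
\]

\begin{thm}\label{thm:main}
Let $B_1,\dots,B_k$ be windows. For any $E\subset\BZ^k$ and $\eps>0$ we have
\[
\vol\big\{x\in\BT:(X_M(x;B_i))_{i\leqslant k}\in E\big\}
=\mu\big\{g:(X(g;B_i))_{i\leqslant k}\in E\big\}+O(M^{-\delta+\eps}).
\]
The implied constant depends only on $K$, $D$, $\eps$, the total number of convex pieces of the $B_i$, and a ball containing them.
\end{thm}

The moments converge exactly when their order is less than three.

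\begin{thm}\label{thm:mom}
Let notation be as above. If $s_i>0$ and $s=s_1+\dots+s_k<3$, then
\begin{equation}\label{eq:mom}
\int_\BT\prod_iX_M(x;B_i)^{s_i}dx=\int_{G/\Gamma}\prod_iX(g;B_i)^{s_i}d\mu+O\big(M^{-\delta(1-s/3)+\eps}\big).
\end{equation}
For every bounded convex set $B$ with non-empty interior we have
\begin{multline}\label{eq:pair}
\#\{(z,z',m)\in\CR(M)^2\times\CO : z\ne z',\ M^2(z-z'-m)\in B\}\\
=M^{2n}\big(\nu^2\vol B+O(M^{-\delta/(3n+3)+\eps})\big),
\end{multline}
while $\int X(g;B)^3d\mu=\infty$. In particular, the law of $X(g;B)$ is not Poisson.
\end{thm}

For example, take $K=\BQ(i)$ and let $D$ be a half disc. Since $o(N)$ of the first $N$ Gaussian integers share any one norm, \eqref{eq:pair} gives the following.

\begin{cor}
Let $\alpha_1,\alpha_2,\dots$ be the non-square Gaussian integers in order of non-decreasing norm. Then the principal square roots $\sqrt{\alpha_j}$ have Poissonian pair correlation in $\BC/\BZ[i]$. That is, for every convex body $B\subset\BC$,
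\[
\lim_{N\to\infty}\frac1N\,\#\big\{j\neq j'\leqslant N:\sqrt{\alpha_j}-\sqrt{\alpha_{j'}}\in N^{-1/2}B+\BZ[i]\big\}=\vol B .
\]
\end{cor}

Next we sift the radicands. By Mertens' theorem for $K$,
\[
V(y)=\prod_{p\leqslant y}\prod_{\fp|p}\Big(1-\frac1{\RN\fp}\Big)\asymp\frac1{\log y}.
\]
Let $X_{M,y}(x;B)$ be the number of pairs $(z,m)$ counted by $X_M(x;V(y)^{-1/n}B)$ for which $\RN(z^2)$ has no prime factor $p\leqslant y$.

\begin{thm}\label{thm:sieve}
Let $M,y\to\infty$ with $\log y/\log M\to0$. For every window $B$ and integer $k\geqslant0$,
\[
\vol\{x\in\BT:X_{M,y}(x;B)=k\}\to e^{-\lambda}\lambda^k/k!,\qquad\lambda=\nu\vol B .
\]
\end{thm}

\begin{cor}\label{cor:gaps}
Let $N,y\to\infty$ with $\log y/\log N\to0$. The points $\sqrt j\bmod1$, where $j\leqslant N$ has no prime factor $p\leqslant y$, have limiting gap density $e^{-s}$. The same is true of the sequence $\sqrt j\bmod 1$, where $j$ runs over the integers with no prime factor $p\leqslant\log j$.
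\end{cor}

For prime radicands we obtain an upper bound of the Poisson order of magnitude.

\begin{thm}\label{thm:primes}
Let $\CR^*(M)$ consist of those $z\in\CR(M)$ for which $z^2\CO$ is a prime ideal. There is $C=C(K,D)$ such that, for every convex body $B$ and all $M\geqslant M_0(K,D,B)$,
\[
\#\{(z,z',m)\in\CR^*(M)^2\times\CO: z\ne z',\ M^2(z-z'-m)\in(\log M)^{1/n}B\}
\leqslant\frac{CM^{2n}\vol B}{\log M}.
\]
\end{thm}

In particular, for fixed $s>0$ and large $N$, a proportion $O(s)$ of the gaps between the points $\sqrt p\bmod1$, $p\leqslant N$, are shorter than $s$ times the mean gap.

\subsection{Remarks}
The passage from square roots to affine lattices is due to Elkies and McMullen \cite{EM}. The two Fourier expansions in \S\ref{sec:fourier} and the use of Weil's bound follow the plan of Str\"ombergsson \cite{St} and Browning and Vinogradov \cite{BV}. For $K=\BQ$ and $q=1$, Proposition \ref{prop:equi} has the same exponent of $M$ as \cite[Theorem 1.1]{BV}. The idea of bounding the tail by counting square roots of residue classes comes from \cite{EMV}.

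A general field presents two difficulties. A lattice vector need not be a multiple of a unimodular one, and the conjugates of a modulus may have very different sizes. For the first, we attach the Fourier coefficients to the vectors themselves and never choose representatives of the cusps. For the second, we rely on counts that are uniform in skew boxes. The zero mode is handled by the same computation as the other modes, so no spectral gap is needed.

Sifting is known to produce Poisson statistics for the reduced residues (Hooley \cite{Ho}) and for badly approximable rotations (Hauke \cite{Ha}). The averaging of local densities in \S\ref{sec:sieve} is modelled on Gallagher \cite{Ga}. We do not prove a Poisson law for prime radicands, and we do not expect $\delta$ to be optimal.

\section{Preliminaries}

\subsection{General notation}
For $x\in\Ki$ let $x_\sigma$ be its component at the Archimedean place $\sigma$, and put $\|x\|=\max_\sigma|x_\sigma|$. We use the maximum norm on $\Ki^2$ as well. Let $\psi(x)=\exp(2\pi i\,\mathrm{Tr}\,x)$ and let $\fd$ be the different. A fractional ideal $\fa$ has covolume $\RN\fa$, and its dual with respect to $\psi$ is $(\fa\fd)^{-1}$. We write $\BF_\fp=\CO/\fp$, and $\widehat\CO$ for the profinite completion of $\CO$ with its Haar probability measure.

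All sets are Borel. Implied constants may always depend on $K$, $D$ and $\eps$. The letter $J$ stands for an arbitrarily large fixed exponent.

\subsection{Lattice points and convex sets}

\begin{lem}\label{lem:box}
For a fractional ideal $\fa$ and $t\in\Ki^\times$ we have
\[
\sum_{c\in\fa\smallsetminus\{0\}}(1+\|c/t\|)^{-n-1}\ll\RN(t)/\RN\fa .
\]
\end{lem}

\begin{proof}
Distinct points of $t^{-1}\fa$ are at distance at least $(\RN\fa/\RN(t))^{1/n}$. Hence, for every $Y>0$, there are $O(Y^n\RN(t)/\RN\fa)$ non-zero points of norm at most $Y$. Now sum over $Y=1,2,4,\dots$.
\end{proof}

We also use the standard fact that, for $\tau\ll R$, the $\tau$-neighbourhood of the boundary of a convex set in a ball of radius $R$ in $\Ki$ has volume $O(R^{n-1}\tau)$.

\subsection{Exponential sums}
Let $\fp\nmid2$, let $\chi$ be a non-trivial additive character of $\BF_\fp$, and let $h\in\BF_\fp$. Weil's bound \cite{We1} gives
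\begin{equation}\label{eq:weil}
\bigg|\sum_{t\in\BF_\fp^\times}\chi(h/t+t^2/4)\bigg|\leqslant3\sqrt{\RN\fp}.
\end{equation}

\subsection{The fundamental lemma of the sieve}
The following is \cite[Lemma 6.3]{IK}.

\begin{lem}\label{lem:sieve}
Given $\kappa>0$ and $Y\geqslant2$, there are real numbers $\lambda_d^\pm$, supported on $d\leqslant Y$ and bounded by $1$, such that $\sum_{d|j}\lambda_d^-\leqslant\mathbf 1_{j=1}\leqslant\sum_{d|j}\lambda_d^+$ for all $j\geqslant1$, with the following property. Let $2\leqslant y<Y$, let $\Pi$ be a product of distinct primes $p\leqslant y$, and let $\rho$ be multiplicative with $0\leqslant\rho(p)\leqslant\min(\kappa/p,1-1/\kappa)$ for $p|\Pi$. Then
\[
\sum_{d|\Pi}\lambda_d^\pm\rho(d)=\big(1+O_\kappa(e^{-\log Y/\log y})\big)\prod_{p|\Pi}(1-\rho(p)).
\]
\end{lem}

It will be important that the weights do not depend on $\rho$.

\section{A review of affine lattices}

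\subsection{Congruence groups and their orbits}
Vectors are columns, and $[(u,v),(u',v')]=uv'-u'v$. Let $H=\SL_2(\Ki)$. The element $(A,\xi)\in G$ is the map $P\mapsto AP+\xi$. For a positive integer $q$ let $\Delta(q)\subset\SL_2(\CO)$ be the principal congruence group and put $\Gamma(q)=\Delta(q)\ltimes q\CO^2$. The invariant probability measures on $G/\Gamma(q)$ and $H/\Delta(q)$ are again denoted by $\mu$.

For non-zero $\eta\in K^2$ let $\fa(\eta)$ be the fractional ideal generated by its coordinates.

\begin{lem}\label{lem:orbit}
Let $\fa=\fa(\eta_0)$. Then $\eta\in\Delta(q)\eta_0$ if and only if $\fa(\eta)=\fa$ and $\eta\equiv\eta_0\pmod{q\fa}$.
\end{lem}

\begin{proof}
Necessity is clear. Conversely, choose $\zeta_0,\zeta_1$ with coordinates in $\fa^{-1}$ such that $[\eta_0,\zeta_0]=[\eta,\zeta_1]=1$. Then $[\eta,\zeta_0]=1+e$ with $e\in q\CO$, so $\zeta=\zeta_0-e\zeta_1$ satisfies $[\eta,\zeta]=1$ and $\zeta\equiv\zeta_0\pmod{q\fa^{-1}}$. The matrix $(\eta\ \zeta)(\eta_0\ \zeta_0)^{-1}$ lies in $\Delta(q)$ and sends $\eta_0$ to $\eta$.
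\end{proof}

For $\eta\in\Ki^2$ and $t\in\Ki$ define $T_\eta(t)\in H$ by $T_\eta(t)P=P+t[\eta,P]\eta$. We have
\begin{equation}\label{eq:T}
AT_\eta(t)=T_{A\eta}(t)A,\qquad A\in H .
\end{equation}
For non-zero $\eta\in K^2$, the stabilizers of $\eta$ in $H$ and $\Delta(q)$ are $T_\eta(\Ki)$ and $T_\eta(q\fa(\eta)^{-2})$.

\subsection{Siegel's mean value formula}
Let $\beta\geqslant0$ be a function on $\widehat\CO^2$ invariant under the closure of $\Delta(q)$, and let $\Phi\geqslant0$ be a function on $\Ki^2$. The ad\`elic form of Siegel's formula \cite[\S3.4]{We2}, together with strong approximation, reads
\begin{equation}\label{eq:siegel}
\int_{H/\Delta(q)}\ \sum_{\eta\in\CO^2\smallsetminus\{0\}}\beta(\eta)\Phi(A\eta)\,d\mu=\int_{\widehat\CO^2}\beta\cdot\int_{\Ki^2}\Phi .
\end{equation}
If we first integrate over the translation part of $g$, we deduce
\begin{align}
\label{eq:S1}\int_{G/\Gamma(q)}\ \sum_{P\in\CO^2}\beta(P)\Phi(gP)\,d\mu&=\int\beta\cdot\int\Phi,\\
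\label{eq:S2}\int_{G/\Gamma(q)}\ \sum_{P\ne P'\in\CO^2}\beta(P,P')\Phi(gP,gP')\,d\mu&=\iint\beta\cdot\iint\Phi .
\end{align}
Here $\beta$ and $\Phi$ are non-negative functions of one or two vectors, and $\beta$ is invariant under the closure of $\Gamma(q)$.

\section{Setup}

Let $L(t)=\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$. For $x\in\Ki$ define $g_x=(A_x,\xi_x)\in G$ by
\[
A_x=\begin{pmatrix}1/M&0\\0&M\end{pmatrix}L(-2x),\qquad\xi_x=(x/M,-Mx^2).
\]
For $P=(m,l)\in\CO^2$ put $\alpha(P)=m^2+l$. Then
\begin{equation}\label{eq:gx}
g_xP=\big((m+x)/M,\ M(\alpha(P)-(m+x)^2)\big).
\end{equation}
The coset $g_x\Gamma(q)$ depends only on $x$ modulo $q\CO$.

The Lie algebra of $G$ acts on functions on $G/\Gamma(q)$ by differentiating left translations. For $S\geqslant1$, we call $F$ \emph{$S$-smooth} if $\mathcal DF\ll_{\mathcal D}S^{\deg\mathcal D}$ for every monomial $\mathcal D$ in a fixed basis, including $\mathcal D=1$. All our results will be deduced from the following proposition, which is proved in \S\S\ref{sec:fourier}--\ref{sec:end}.

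\begin{prop}\label{prop:equi}
If $F$ is an $S$-smooth function on $G/\Gamma(q)$, then
\[
\frac1{q^n}\int_{\Ki/q\CO}F(g_x)\,dx=\int F\,d\mu+O\big((qS)^{9n/2}M^{-n/2+\eps}\big).
\]
\end{prop}

Let $\CP_M(x;B)$ be the multiset of the points $(m,z^2-m^2)\in\CO^2$, with $(z,m)$ as in \eqref{eq:XM}. Thus $\alpha(P)=z^2$ is the radicand attached to $P$. Let $\CP(g;B)=\CO^2\cap g^{-1}\Omega(B)$.

\begin{prop}\label{prop:transfer}
Let $B_1,\dots,B_k$ be windows in the ball $\|b\|\leqslant R$, where $R\geqslant1$. Let $\Psi$ be a $\Gamma(q)$-invariant function on $k$-tuples of finite multisets in $\CO^2$, with $|\Psi|\leqslant1$. Then
\[
\frac1{q^n}\int_{\Ki/q\CO}\Psi\big((\CP_M(x;B_i))_i\big)\,dx
=\int\Psi\big((\CP(g;B_i))_i\big)\,d\mu+O\big((qR)^{C}M^{-\delta+\eps}\big).
\]
Here $C$ depends only on $n$, and the implied constant depends on the windows only through their number of convex pieces.
\end{prop}

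Theorem \ref{thm:main} is the case in which $q=1$ and $\Psi$ depends only on cardinalities.

\begin{proof}
We may assume that $M$ is large and $R\leqslant M^{1/10}$. Put $\tau=M^{-\delta}$. Choose $C_0$, depending on $D$, such that every $\Omega(B_i)$ lies in the ball of radius $C_0R$. Let $\CE(\tau)$ be the $\tau$-neighbourhood of
\[
\bigcup_i\partial\Omega(B_i)\ \cup\ \{(u,v):\RN(u)=0,\ \|(u,v)\|\leqslant C_0R\}.
\]

First we show that
\begin{equation}\label{eq:volE}
\vol\CE(2\tau)\ll R^{2n}\tau .
\end{equation}
The points with $u$ within $O(\tau)$ of $\partial D$ or of the set $\RN(u)=0$ contribute acceptably. Let $(u,v)$ be any other point within $2\tau$ of $\partial\Omega(B)$, where $B$ is one of the convex pieces. There are points $(u',v')$ and $(u'',v'')$ at distance $O(\tau)$ from it with $v'\in2u'B$ and $v''\notin2u''B$. The convex sets $2uB$, $2u'B$ and $2u''B$ are at Hausdorff distance $O(R\tau)$ from each other. On separating $v''$ from $2u''B$ by a hyperplane, we see that $v$ is within $O(R\tau)$ of $\partial(2uB)$. Integration over $v$ and then $u$ gives \eqref{eq:volE}.

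Second, suppose that $g_x\CO^2$ misses $\CE(\tau)$, and let $B=B_i$. If $(z,m)$ is counted in \eqref{eq:XM} and $b=M^2(z-m-x)$, then the corresponding point $(u,v)=g_xP$ satisfies
\[
z/M=u+b/M^3,\qquad v=2ub+b^2/M^3 .
\]
So $(u,v)$ is within $O(R^2M^{-3})$ of $(z/M,2zb/M)\in\Omega(B)$, and hence lies in $\Omega(B)$. Conversely, let $g_xP=(u,2ub_0)\in\Omega(B)$. Then $|u_\sigma|\geqslant\tau$ for all $\sigma$. By \eqref{eq:gx},
\[
z=Mu\sqrt{1+2b_0/(M^3u)},
\]
with the principal branch at each place, is a square root of $\alpha(P)$. For this root $b=b_0+O(R^2M^{-3}\tau^{-1})$. Thus $(z/M,2zb/M)$ is within $\tau$ of $g_xP$ and lies in $\Omega(B)$, which means that $z\in MD$ and $b\in B$. Every other square root has $\|b\|\gg M^3\tau$ and is not counted.

It follows that $\CP_M(x;B)=\CP(g_x;B)$, unless one of these $\alpha(P)$ is a square in $K$. There are $O(M^n)$ points $z\in MD$ whose square is the square of an element of $\CO$. The exception therefore affects a proportion $O(R^nM^{-n})$ of the $x$.

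Finally we smooth. Let $F(g)=\Psi((\CP(g;B_i))_i)$, and let $E_\tau(g)$ be the indicator of the event that $g\CO^2$ meets $\CE(\tau)$. Choose a smooth probability density $\varrho$ on $G$, supported within $1/S$ of the identity, whose derivatives of order $j$ have $L^1$-norm $O(S^j)$. We take $S\asymp R/\tau$ so large that the elements of the support and their inverses move each point of the ball of radius $C_0R+1$ by less than $\tau$. Write $\widetilde F(g)=\int\varrho(h)F(hg)\,dh$. The functions $\widetilde F$ and $\widetilde E_{2\tau}$ are $S$-smooth, and
\[
|F-\widetilde F|\leqslant2E_\tau\leqslant2\widetilde E_{2\tau},\qquad
\int\widetilde F\,d\mu=\int F\,d\mu,\qquad\int\widetilde E_{2\tau}\,d\mu\leqslant\vol\CE(2\tau),
\]
the last by \eqref{eq:S1}. Apply Proposition \ref{prop:equi} to both functions. The total error is
\[
\ll R^{2n}\tau+(qR/\tau)^{9n/2}M^{-n/2+\eps},
\]
which is as claimed because $\delta(1+9n/2)=n/2$.
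\end{proof}

\section{Analysis of the moments}

In this section the windows lie in a fixed ball.

\subsection{Bound for the tail}

\begin{lem}\label{lem:tail}
For $Y\geqslant1$ we have $\vol\{x\in\BT:X_M(x;B)\geqslant Y\}\ll M^\eps Y^{-3}$.
\end{lem}

\begin{proof}
We may assume that $M$ and $Y$ are large. Suppose that $X_M(x;B)\geqslant Y$. Then $\CP_M(x;B)$ has at least $2^{-n}Y$ distinct points $P=(m,l)$, and each satisfies
\begin{equation}\label{eq:pts}
\|m+x\|\ll M,\qquad\|\alpha(P)-(m+x)^2\|\ll1/M .
\end{equation}
Their differences $\eta=(c,d)$ satisfy $\|c\|\ll M$ and $\|d-2cx\|\ll1/M$. In particular $c\ne0$ if $\eta\neq0$, and $[\eta,\eta']$ is a bounded element of $\CO$ for any two differences. If two differences were independent over $K$, then every difference would be determined by its brackets with these two, and $Y$ would be bounded. Hence there is $\rho\in K$ such that $d=\rho c$ for all the differences.

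Let $\fq=\{c\in\CO:c\rho\in\CO\}$ be the denominator of $\rho$, and put $\vartheta=2x-\rho$. Let $Z_\sigma\geqslant1$ be the least power of two with $|\vartheta_\sigma|\leqslant Z_\sigma/M^2$, and write $Z=(Z_\sigma)$. Every difference has $c\in\fq$ and $|c_\sigma|\ll M/Z_\sigma$. By Lemma \ref{lem:box},
\begin{equation}\label{eq:Nq}
\RN\fq\ll M^n/(Y\,\RN(Z)).
\end{equation}
In particular, there are $O(M^\eps)$ possibilities for $Z$.

Take one of the points $P$ and put $\kappa=(2m+\rho)^2-4\alpha(P)$. Then $\kappa\ne0$, because $\alpha(P)$ is not a square in $K$. Since $2m+\rho=2(m+x)-\vartheta$, we find from \eqref{eq:pts} that
\[
\kappa\in\fq^{-2},\qquad\kappa\equiv\rho^2\pmod{\fq^{-1}},\qquad|\kappa_\sigma|\ll Z_\sigma^2/M .
\]
For given $\fq$ and $Z$, Lemma \ref{lem:box} leaves $O(\RN(Z)^2\RN\fq^2M^{-n})$ values of $\kappa$.

If $\rho'$ has the same $\fq$ and $\kappa$ as $\rho$, then both generate $\fq^{-1}/\CO$. So $\rho'\equiv t\rho\pmod\CO$ for some $t\in\CO$, and the congruence for $\kappa$ forces $t^2\equiv1\pmod\fq$. Thus each $\kappa$ allows $O(\RN\fq^\eps)$ classes $\rho$ modulo $2\CO$. Each class confines $x=(\rho+\vartheta)/2$ to a subset of $\BT$ of volume $O(\RN(Z)M^{-2n})$. The total volume is
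\[
\ll\sum_Z\RN(Z)^3M^{-3n}\sum_\fq\RN\fq^{2+\eps},
\]
and the lemma follows from \eqref{eq:Nq}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mom}}
Theorem \ref{thm:main} and Lemma \ref{lem:tail}, with $M=Y^{3/\delta}$, give $\mu\{X(g;B)\geqslant Y\}\ll Y^{-3+\eps}$. Now restrict both integrals in \eqref{eq:mom} to the set where all the counts are at most $Y$. This costs $O((MY)^\eps Y^{s-3})$, and the restricted integrals differ by $O(Y^sM^{-\delta+\eps})$. The choice $Y=M^{\delta/3}$ proves \eqref{eq:mom}, with the same uniformity in the windows as in Theorem \ref{thm:main}. The first moment and \eqref{eq:S1} show that $\#\CR(M)\sim\nu M^{2n}$.

Let $U$ be the ball of radius $\tau\leqslant1$ about $0$, and let $B'$ be convex. For large $M$, unfolding gives
\begin{multline}\label{eq:unfold}
\int_\BT\big(X_M(x;B')X_M(x;U)-X_M(x;B'\cap U)\big)dx\\
=M^{-2n}\sum_{z\ne z'}\sum_{m\in\CO}\vol\{b\in U:b+M^2(z-z'-m)\in B'\}.
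\end{multline}
By \eqref{eq:mom} and \eqref{eq:S2}, the left side is $\nu^2\vol B'\vol U+O(M^{-\delta/3+\eps})$. We take $B'=B+U$ for an upper bound in \eqref{eq:pair}, and $B'=\{b:b+U\subset B\}$ for a lower bound. Both sets have volume $\vol B+O(\tau)$. So the left side of \eqref{eq:pair} is
\[
M^{2n}\big(\nu^2\vol B+O(\tau+\tau^{-n}M^{-\delta/3+\eps})\big),
\]
and we choose $\tau=M^{-\delta/(3n+3)}$.

For the third moment we keep only the triples $P$, $P+\eta$, $P+\rho\eta$, where $\rho\in K$ has denominator $\fq\ne\CO$ and $\eta\neq0$ has coordinates in $\fq$. By \eqref{eq:S2}, a given $\rho$ contributes
\[
\RN\fq^{-2}\vol\{(\xi,\zeta):\xi,\ \xi+\zeta,\ \xi+\rho\zeta\in\Omega(B)\}.
\]
This is $\gg\RN\fq^{-2}$ for $\rho$ in a bounded fundamental domain of $\CO$, since $\Omega(B)$ contains a ball. Such a domain has $\#(\CO/\fq)^\times$ elements of denominator $\fq$, and $\sum_\fq\#(\CO/\fq)^\times\RN\fq^{-2}$ diverges. \qed

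\section{Application of the sieve}\label{sec:sieve}

\subsection{Proof of Theorem \ref{thm:sieve}}
We may assume that $\lambda>0$. Fix an integer $\ell$, and then fix $w$ large in terms of $\ell$. Implied constants may depend on $\ell$ and $B$ but not on $w$, while $o(1)$ refers to $M\to\infty$ with $w$ fixed. Put
\[
q_0=\prod_{p\leqslant w}p,\qquad\Pi=\prod_{w<p\leqslant y}p,\qquad
\Lambda=\frac{\lambda V(w)}{V(y)},\qquad\Xi(\eta)=\sum_{\fp|\eta,\ \fp\nmid q_0}\frac1{\RN\fp},
\]
where $\fp|\eta$ means that $\fp$ divides both coordinates. Note that $\Lambda\to\infty$ and $\Lambda\ll\log M$.

Let $\CP$ stand for either $\CP_M(x;V(y)^{-1/n}B)$ or $\CP(g;V(y)^{-1/n}B)$. Let $\CP_w$ consist of those $P\in\CP$ for which $\RN\alpha(P)$ is prime to $q_0$. We say that $\CP$ is \emph{good} if it has no repeated point and
\begin{equation}\label{eq:good}
|\#\CP_w-\Lambda|\leqslant\frac\Lambda w,\qquad\sum_{P\ne P'\in\CP_w}\big(e^{C_1\Xi(P-P')}-1\big)\leqslant\frac{\Lambda^2}w .
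\end{equation}
The constant $C_1=C_1(\ell)$ will be chosen below. This property is $\Gamma(q_0)$-invariant.

By \eqref{eq:S1} and \eqref{eq:S2}, the variable $\#\CP_w$ has mean $\Lambda$ and variance $\Lambda$ with respect to $\mu$. The sum in \eqref{eq:good} has mean
\[
\Lambda^2\bigg(\prod_{\fp\nmid q_0}\Big(1+\frac{e^{C_1/\RN\fp}-1}{\RN\fp^2}\Big)-1\bigg)\ll\frac{\Lambda^2}{w^2}.
\]
By the inequalities of Chebyshev and Markov, $\CP$ is good with $\mu$-probability $1+O(1/w)+o(1)$.

Let $\mathbf P=(P_1,\dots,P_j)$ be a tuple of distinct points, with $0\leqslant j\leqslant\ell$. For $p|\Pi$ let $\rho_{\mathbf P}(p)$ be the proportion of $\gamma\in\Gamma/\Gamma(p)$ such that $p$ divides $\prod_i\RN\alpha(\gamma P_i)$. We extend $\rho_{\mathbf P}$ multiplicatively. The group $\Gamma/\Gamma(p)$ surjects onto $\prod_{\fp|p}\SL_2(\BF_\fp)\ltimes\BF_\fp^2$. Each factor is doubly transitive on $\BF_\fp^2$, and the parabola $\alpha=0$ has $\RN\fp$ points. Therefore the proportion of $\gamma$ for which $\fp$ divides some $\alpha(\gamma P_i)$ is at most $j/\RN\fp$ and is equal to
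\[
\frac j{\RN\fp}+O\bigg(\frac1{\RN\fp^2}+\frac{\#\{i<i':\fp|P_i-P_{i'}\}}{\RN\fp}\bigg).
\]
Hence $\rho_{\mathbf P}(p)\leqslant\ell n/p\leqslant1/2$, and
\[
\prod_{p|\Pi}(1-\rho_{\mathbf P}(p))=\Big(\frac\lambda\Lambda\Big)^j\exp\bigg(O\Big(\frac1w+\sum_{i<i'}\Xi(P_i-P_{i'})\Big)\bigg).
\]
For $C_1$ sufficiently large, the exponential is $1+O\big(1/w+\sum_{i<i'}(e^{C_1\Xi(P_i-P_{i'})}-1)\big)$. Summing over the tuples of distinct points of $\CP_w$, we obtain for good $\CP$
\begin{equation}\label{eq:gallagher}
\sum_{\mathbf P}\prod_{p|\Pi}(1-\rho_{\mathbf P}(p))=\lambda^j+O(1/w)+o(1).
\end{equation}

For $d|\Pi$ and good $\CP$, let $\Psi_d(\CP)$ be the number of these tuples with $d\,|\prod_i\RN\alpha(P_i)$. Let $\Psi_d(\CP)=0$ otherwise. Then $\Psi_d$ is $\Gamma(q_0d)$-invariant and $\Psi_d\leqslant(2\Lambda)^j$. Since $\Gamma(q_0)/\Gamma(q_0d)\cong\prod_{p|d}\Gamma/\Gamma(p)$, we have
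\begin{equation}\label{eq:Psid}
\int_{G/\Gamma(q_0d)}\Psi_d\,d\mu=\int_{G/\Gamma(q_0)}\mathbf 1_{\rm good}\sum_{\mathbf P}\rho_{\mathbf P}(d)\,d\mu .
\end{equation}
Take the weights of Lemma \ref{lem:sieve} with $Y=M^c$, where $c>0$ is a small constant. With $X=X_{M,y}(x;B)$ we have
\[
\sum_{d|\Pi}\lambda_d^-\Psi_d\ \leqslant\ \mathbf 1_{\rm good}\cdot X(X-1)\cdots(X-j+1)\ \leqslant\ \sum_{d|\Pi}\lambda_d^+\Psi_d .
\]
A translation of $x$ by an element of $\CO$ moves $\CP$ by an element of $\Gamma$ that preserves $\alpha$, so all these terms are functions on $\BT$. Integrate over $x$ and apply Proposition \ref{prop:transfer} to each $\Psi_d$, with $R\ll\log M$. If $c(C+1)<\delta$, the errors sum to $o(1)$. Since $\log Y/\log y\to\infty$, it follows from \eqref{eq:Psid}, Lemma \ref{lem:sieve} and \eqref{eq:gallagher} that
\[
\int_\BT\mathbf 1_{\rm good}\cdot X(X-1)\cdots(X-j+1)\,dx=\lambda^j+O(1/w)+o(1),\qquad0\leqslant j\leqslant\ell .
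\]

The case $j=0$ shows that the remaining $x$ have volume $O(1/w)+o(1)$. Let $\ell>k$. By the Bonferroni inequalities, $\vol\{X=k\}$ lies, up to an error $O(1/w)+o(1)$, between the two sums
\[
\sum_{j=k}^{\ell'}\frac{(-1)^{j-k}\lambda^j}{k!\,(j-k)!},\qquad\ell'=\ell-1,\ \ell .
\]
We let $M\to\infty$, then $w\to\infty$, and finally $\ell\to\infty$. \qed

\subsection{Proof of Corollary \ref{cor:gaps}}
Take $K=\BQ$, $D=(0,1]$ and $M=\sqrt N$, so that $\nu=1$. By Lemma \ref{lem:sieve}, the number of points is asymptotic to $N'=V(y)N$. Adding or removing $o(N')$ points does not affect the limiting gap distribution, so we may remove the squares. If $t_i$ are the gaps, then
\[
\vol\{x:X_{M,y}(x;[0,s])=0\}=\sum_i\max(t_i-s/N',0).
\]
These convex functions of $s$ tend to $e^{-s}$, so their one-sided derivatives converge as well. This says that $\#\{i:N't_i>s\}/N'\to e^{-s}$ for $s>0$.

For the second assertion take $y=\log N$. The two sets of integers up to $N$ differ by at most $\sqrt N+(V(y/2)-V(y))N+o(N')=o(N')$ elements. \qed

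\subsection{Proof of Theorem \ref{thm:primes}}
Choose a ball $U$ about $0$ with $\vol(B+U)\leqslant2\vol B$. Let $B_1$ and $B_2$ be the dilates of $B+U$ and $U$ by $(\log M)^{1/n}$. Let $Q(x)$ be the number of ordered pairs of distinct members of $\CP_M(x;B_1\cup B_2)$, the first from the window $B_1$ and the second from $B_2$, both with prime radicand. If $Q^*$ is the number of triples in the theorem, then as in \eqref{eq:unfold},
\[
Q^*M^{-2n}\vol B_2\leqslant\int_\BT Q(x)\,dx .
\]
So it suffices to bound this integral by $O(\vol B\vol U)+o(1)$.

Let $c>0$ be small and put $y=M^c$. The set $B_1\cup B_2$ is covered by $O(\log M)$ unit balls, and translating a window amounts to translating $x$. By Lemma \ref{lem:tail}, those $x$ with $X_M(x;B_1\cup B_2)>y$ contribute $o(1)$. There are $O(yM^\eps)$ points $z\in\CR^*(M)$ lying over primes $p\leqslant y$, and for the remaining $x$ they contribute $O(y^3M^{-2n+\eps})=o(1)$.

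For the other points we use the majorant
\[
\beta(P)=\sum_{d|(\RN\alpha(P),\Pi)}\lambda_d^+\geqslant0,\qquad\Pi=\prod_{p\leqslant y}p,
\]
with $Y=y^2$ in Lemma \ref{lem:sieve}. That lemma gives $\int\beta\ll V(y)\ll1/\log M$. Expand $\beta(P)\beta(P')$ and apply Proposition \ref{prop:transfer} to each term, keeping the condition that there are at most $y$ points. For small $c$ the total error is $o(1)$. In the resulting $\mu$-integral we recombine the terms and drop this condition by positivity. By \eqref{eq:S2}, what remains is
\[
\Big(\int\beta\Big)^2\nu^2\vol B_1\vol B_2\ll\vol B\vol U,
\]
as required. \qed

\section{Application of the Fourier expansions}\label{sec:fourier}

It remains to prove Proposition \ref{prop:equi}. We may assume that $M$ is large and $qS\leqslant M$.

\subsection{Expansion along the translations}
Put $\fb=(q\fd)^{-1}$. Since $F(A,\xi)$ is periodic in $\xi$ modulo $qA\CO^2$, we have
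\[
F(A,\xi)=\sum_{\eta\in\fb\oplus\fb}\widehat F(A,\eta)\,\psi([A\eta,\xi]),
\]
where $\widehat F(A,\eta)$ is the mean of $F(A,\xi)\psi(-[A\eta,\xi])$ over $\xi$. For $\eta\ne0$ let $f_1(A,\eta)=\widehat F(A,\eta)$.

We shall write the zero mode as a sum over non-zero vectors too. Fix a smooth, compactly supported function $\omega\geqslant0$ on $\Ki^2$ that equals $1$ on a large ball about $0$, and let
\[
\Theta(A)=\sum_{\eta\in\CO^2\smallsetminus\{0\}}\omega(A\eta).
\]
By Minkowski's theorem, $\Theta\geqslant1$. Cover the support of $\omega$ by $O(1)$ unit balls and take differences of lattice points in each ball. This shows that the support contains $O(\Theta(A))$ points of $A\CO^2$. Hence $\mathcal D\Theta\ll_{\mathcal D}\Theta$. For non-zero $\eta\in\CO^2$ put
\[
f_0(A,\eta)=\widehat F(A,0)\,\omega(A\eta)/\Theta(A),
\]
and let $f_0(A,\eta)=0$ for all other $\eta$. Then $\sum_\eta f_0(A,\eta)=\widehat F(A,0)$, and
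\begin{equation}\label{eq:f0}
\mathcal Df_0(A,\eta)\ll S^{\deg\mathcal D},\qquad f_0(A,\eta)=0\ \text{ unless }\|A\eta\|\ll1 .
\end{equation}

For $\eta=(c,d)$ we have $A_x\eta=(c/M,M(d-2cx))$ and $[A_x\eta,\xi_x]=cx^2-dx$. Thus the average in Proposition \ref{prop:equi} is $I_0+I_1$, where
\[
I_\theta=\frac1{q^n}\int_{\Ki/q\CO}\ \sum_{(c,d)\ne(0,0)}f_\theta(A_x,(c,d))\,\psi\big(\theta(cx^2-dx)\big)\,dx,\qquad\theta=0,1 .
\]

\subsection{Expansion along the stabilizers}
Both functions satisfy $f_\theta(A\gamma,\eta)=f_\theta(A,\gamma\eta)$ for $\gamma\in\Delta(q)$. So, with $\fa=\fa(\eta)$, we may expand
\[
f_\theta(AT_\eta(t),\eta)=\sum_{h\in\fa^2\fb}W_{\theta,h}(A,\eta)\,\psi(ht).
\]
By \eqref{eq:T}, the coefficients satisfy
\begin{equation}\label{eq:Wcov}
W_{\theta,h}(A\gamma,\eta)=W_{\theta,h}(A,\gamma\eta),\qquad W_{\theta,h}(AT_\eta(t),\eta)=\psi(ht)W_{\theta,h}(A,\eta).
\end{equation}

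\begin{lem}\label{lem:W}
We have $W_{\theta,h}(A,\eta)\ll(1+\|A\eta\|/S)^{-J}(1+\|h\|/S^{1+2\theta})^{-J}$.
\end{lem}

\begin{proof}
By \eqref{eq:T}, differentiation in $t$ is the action of a Lie algebra element of size $O(\|A\eta\|^2)$. For $\theta=0$ the bound follows from \eqref{eq:f0} by partial integration in $t$.

For $\theta=1$, a change of variable shows that $f_1(AT_\eta(t),\eta)$ is the mean over $\xi\in\Ki^2/qA\CO^2$ of
\[
F\big(T_{A\eta}(t)\cdot(A,\xi)\big)\,\psi(-[A\eta,\xi]).
\]
Differentiate $j$ times at $t=0$ and then integrate by parts in $\xi$. The result is
\[
\ll(S\|A\eta\|^2)^j(1+\|A\eta\|/S)^{-J-2j}\ll S^{3j}(1+\|A\eta\|/S)^{-J}.
\]
The same bound holds at every $t$, since $A$ is arbitrary. Now integrate by parts in $t$.
\end{proof}

By Lemma \ref{lem:box} and the bound $f_\theta\ll(1+\|A\eta\|/S)^{-J}$, the terms of $I_\theta$ with $c=0$ contribute $O((qS/M)^n)$.

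Let $c\neq0$. For $m\in q\CO$, replacing $x$ by $x+m$ in a term of $I_\theta$ has the same effect as replacing $d$ by $d-2cm$, because $cm^2-dm\in\fd^{-1}$. We unfold the integral and substitute $x=t+d/(2c)$. This gives
\begin{equation}\label{eq:I}
I_\theta=\frac1{q^n}\sum_{c\in\fb\smallsetminus\{0\}}\ \sum_{c\CO\subset\fa\subset\fb}\ \sum_{h\in\fa^2\fb}\int_{\Ki}\mathcal S_\theta(A_t;c,\fa,h)\,\psi(\theta ct^2)\,dt+O\big((qS/M)^n\big),
\end{equation}
where
\[
\mathcal S_\theta(A;c,\fa,h)=\sum_{\substack{d\in\fa/2qc\CO\\ \fa(c,d)=\fa}}\psi\Big(-\frac{\theta d^2}{4c}\Big)\,W_{\theta,h}\big(AL(-d/c),(c,d)\big).
\]
When $\theta=0$, only the ideals $\fa\subset\CO$ occur.

\section{Transformation of the exponential sum}

Write $\fe=c\fb^{-1}$ and $\fa=\fa'\fb$, so that $\fa'$ is an integral ideal dividing $\fe$. Let $\fe_1$ be the product of the primes that divide $\fe$ exactly once and do not divide $2q\fd$. Let $\fs$ be the part of $\fe_1$ prime to $\fa'$, and put $\fr=c\fs^{-1}$. Then $\fr\subset\fa$, and the ideals $\fa$, $\fr$ and $2q\fd$ have valuation zero at every prime of $\fs$.

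\begin{lem}\label{lem:S}
Let $W^*$ be the maximum of $|W_{\theta,h}(AL(-d/c),(c,d))|$ over the $d$ in the sum. Then
\[
\mathcal S_1(A;c,\fa,h)\ll W^*\,\frac{\RN(2qc)\,\RN\fe^\eps}{\RN\fb\sqrt{\RN\fe_1}} .
\]
If $h\neq0$, then $\mathcal S_0(A;c,\fa,h)$ satisfies the same bound multiplied by $\sqrt{\RN(h\fb^{-1})}$.
\end{lem}

\begin{proof}
Split the sum into classes modulo $2q\fr$. There are $\RN(2qc)/\RN(\fa\fs)$ of them. Consider a class that contains an admissible $d_0$, and let $d$ be any admissible element of it. Put $\eta_0=(c,d_0)$ and $\eta=(c,d)$. By Lemma \ref{lem:orbit} we have $\eta=\gamma\eta_0$ with $\gamma\in\Delta(q)$. Fix $a_0,b_0\in\fa^{-1}$ with $cb_0-d_0a_0=1$, and put $(a,b)=\gamma(a_0,b_0)$. Then
\[
cb-da=1,\qquad a-a_0,\ b-b_0\in q\fa^{-1},
\]
and the upper right entry of $\gamma$ is $c(a-a_0)$.

The matrix $L(-d/c)\gamma L(d_0/c)$ has the same upper right entry and fixes $(c,0)$. So it equals $T_{(c,0)}((a-a_0)/c)$. By \eqref{eq:T} and \eqref{eq:Wcov},
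\[
W_{\theta,h}(AL(-d/c),\eta)=\psi\big(h(a-a_0)/c\big)\,W_{\theta,h}(AL(-d_0/c),\eta_0).
\]
The sum over the class is therefore at most $W^*|\sum_d\psi(E_d/c)|$ in absolute value, where
\[
E_d=h(a-a_0)-\theta(d^2-d_0^2)/4 .
\]

We claim that $E_d\in\fr\fd^{-1}$. Indeed, $d_0(a-a_0)=c(b-b_0)-(d-d_0)a$ lies in $q\fr\fa^{-1}$, so
\[
a-a_0=(a-a_0)(cb_0-d_0a_0)\in q\fr\fa^{-2}.
\]
As $h\in\fa^2\fb$, this settles the first term. For the second, put $e=(d-d_0)/2\in q\fr$. Then $(d^2-d_0^2)/4=e(e+d_0)\in q\fr\fb=\fr\fd^{-1}$.

Reduction identifies both $\fr\fd^{-1}/c\fd^{-1}$ and $2q\fr/2qc\CO$ with $\prod_{\fp|\fs}\BF_\fp$. Under the first identification, $E\mapsto\psi(-E/c)$ is a product of non-trivial characters $\chi_\fp$. At the primes not dividing $\fs$ we have $d\equiv d_0$ modulo $c$, so the condition $\fa(c,d)=\fa$ says just that $d$ is a unit at each $\fp|\fs$. At these primes $h$, $a$ and $b$ are integral, and $a\equiv-1/d\pmod\fp$. Hence
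\[
\Big|\sum_d\psi(E_d/c)\Big|=\prod_{\fp|\fs}\bigg|\sum_{t\in\BF_\fp^\times}\chi_\fp(h/t+\theta t^2/4)\bigg| .
\]

If $\theta=1$, this is $O(\RN\fs^{1/2+\eps})$ by \eqref{eq:weil}. If $\theta=0$ and $h\neq0$, then $h\in\fb$, and the local factor is $1$ unless $\fp$ divides $h\fb^{-1}$. The product is then at most $\sqrt{\RN\fs\,\RN(h\fb^{-1})}$. We multiply by the number of classes and use $\RN\fa\sqrt{\RN\fs}\geqslant\RN\fb\sqrt{\RN\fe_1}$.
\end{proof}

We can now bound all the terms of \eqref{eq:I} with $(\theta,h)\ne(0,0)$. Since $A_tL(-d/c)(c,d)=(c/M,-2cMt)$, Lemma \ref{lem:W} gives
\[
\int_{\Ki}W^*dt\ll\frac{S^n}{M^n\RN(2c)}\Big(1+\frac{\|c\|}{MS}\Big)^{-J}\Big(1+\frac{\|h\|}{S^{1+2\theta}}\Big)^{-J}.
\]
By Lemma \ref{lem:box}, the sum over $h$ is $O(1+S^{3n}/\RN\fb^3)=O((qS)^{3n})$ when $\theta=1$. When $\theta=0$ it is $O((qS)^{3n/2})$, including the extra factor in Lemma \ref{lem:S}. There are $O(\RN\fe^\eps)$ ideals $\fa$. So these terms contribute
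\[
\ll\frac{(qS)^{4n}}{M^n}\sum_{c\in\fb\smallsetminus\{0\}}\frac{\RN\fe^\eps}{\sqrt{\RN\fe_1}}\Big(1+\frac{\|c\|}{MS}\Big)^{-J}.
\]

The ideal $\fe_2=\fe\fe_1^{-1}$ is the product of a divisor of $2q\fd$ and a square-full ideal. Hence
\[
\sum_{\RN\fe\leqslant Y}\RN\fe_1^{-1/2}\ll\sum_{\RN\fe_2\leqslant Y}(Y/\RN\fe_2)^{1/2}\ll Y^{1/2}(qY)^\eps .
\]
If $\|c\|\leqslant Z$, then $\RN\fe\ll(qZ)^n$, and by the unit theorem each $\fe$ comes from $O((qZ)^\eps)$ such $c$. The sum over $c$ is thus $O((qMS)^{n/2+\eps})$. Altogether, the terms with $(\theta,h)\neq(0,0)$ contribute
\begin{equation}\label{eq:err}
O\big((qS)^{9n/2}M^{-n/2+\eps}\big).
\end{equation}

\section{Completion of the proof}\label{sec:end}

We are left with the terms $\theta=h=0$. By \eqref{eq:Wcov} we may write
\[
W_{0,0}(A,\eta)=\Phi_o(A\eta),
\]
where $o$ is the $\Delta(q)$-orbit of $\eta\in\CO^2\smallsetminus\{0\}$, and $\Phi_o$ is defined on the vectors that are non-zero at every place. By \eqref{eq:f0}, the function $\Phi_o$ is bounded and supported in a fixed ball. For $u\in\Ki^\times$ put $\phi_o(u)=\int\Phi_o(u,v)\,dv$. Since
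\[
\phi_o(tu)=\RN(t)^{-1}\int\Phi_o(tu,v/t)\,dv,
\]
it also follows from \eqref{eq:f0} that the invariant derivatives of $\phi_o$ on $\Ki^\times$ of order $j$ are $O(S^j)$.

\begin{lem}\label{lem:poisson}
For any non-zero ideal $\ff\subset\CO$ and $c_1\in\CO$ we have
\[
\sum_{c\in c_1+\ff,\ c\ne0}\phi_o(c/M)=\frac{M^n}{\RN\ff}\int\Phi_o+O(S^nM^\eps).
\]
\end{lem}

\begin{proof}
Apply a smooth dyadic partition of unity, with pieces supported on $|u_\sigma|\asymp Z_\sigma\ll1$. A non-zero $c\in\CO$ with $\|c\|\ll M$ has $|c_\sigma|\gg M^{1-n}$. So the pieces with some $Z_\sigma<M^{-n-1}$ contribute nothing to the sum and $O(M^{-n-1})$ to the integral.

There are $O(M^\eps)$ other pieces, and we apply Poisson summation to each. The zero frequency gives the main term. By Lemma \ref{lem:box}, the other frequencies give
\[
\ll\frac{\RN(MZ)}{\RN\ff}\sum_{k\in(\ff\fd)^{-1}\smallsetminus\{0\}}(1+\|kMZ\|/S)^{-J}\ll S^n.\qedhere
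\]
\end{proof}

By Lemma \ref{lem:orbit}, an orbit $o$ is specified by an ideal $\fa\subset\CO$ and a class $(c_0,d_0)$ modulo $q\fa$. In particular there are at most $q^{2n}$ orbits for each $\fa$. The conditions of that lemma define a subset of $\widehat\CO^2$ of measure
\[
\kappa_o=\RN(q\fa)^{-2}\prod_{\fp\nmid q}(1-\RN\fp^{-2}).
\]
For non-zero $c\equiv c_0\pmod{q\fa}$, the number of $d$ modulo $2qc$ with $(c,d)\in o$ is
\[
\frac{\RN(2c)}{\RN\fa}\prod_{\fp|c\fa^{-1},\ \fp\nmid q}\Big(1-\frac1{\RN\fp}\Big).
\]
For each of them, the integral over $t$ in \eqref{eq:I} equals $\phi_o(c/M)/(M^n\RN(2c))$. Let $\mu_K$ be the M\"obius function of $K$. The orbit $o$ then contributes
\[
I(o)=\frac1{(qM)^n\RN\fa}\sum_{(\fm,q)=\CO}\frac{\mu_K(\fm)}{\RN\fm}\sum_{\substack{c\in\fa\fm\smallsetminus\{0\}\\ c\equiv c_0\ (\mathrm{mod}\ q\fa)}}\phi_o(c/M).
\]

The inner sum runs over a class modulo $q\fa\fm$, and it vanishes unless $\RN(\fa\fm)\leqslant C_2M^n$ for a suitable constant $C_2$. For $\RN\fa\leqslant C_2M^n$, we apply Lemma \ref{lem:poisson} in this range and then complete the sum over $\fm$. We obtain
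\[
I(o)=\kappa_o\int\Phi_o+O\Big(\frac{S^nM^\eps}{(qM)^n\RN\fa}\Big).
\]
The orbits with $\RN\fa>C_2M^n$ have $I(o)=0$, and the sum of their $\kappa_o$ is $O(M^{-n})$. Therefore
\begin{equation}\label{eq:mainterm}
\sum_oI(o)=\sum_o\kappa_o\int\Phi_o+O\big((qS)^nM^{-n+\eps}\big).
\end{equation}

It remains to identify the main term. Fix $\eta_0\in o$. The integral of $\sum_{\eta\in o}f_0(A,\eta)$ over $H/\Delta(q)$ unfolds to the integral of $f_0(A,\eta_0)$ over $H/T_{\eta_0}(q\fa^{-2})$. The latter is unchanged if we average on the right over $T_{\eta_0}(\Ki)/T_{\eta_0}(q\fa^{-2})$, that is, if we replace $f_0$ by $W_{0,0}$. Hence, by \eqref{eq:siegel},
\[
\int F\,d\mu=\sum_o\int\sum_{\eta\in o}f_0(A,\eta)\,d\mu=\sum_o\int\sum_{\eta\in o}\Phi_o(A\eta)\,d\mu=\sum_o\kappa_o\int\Phi_o .
\]
Together with \eqref{eq:I}, \eqref{eq:err} and \eqref{eq:mainterm}, this proves Proposition \ref{prop:equi}, and with it all the results of the introduction. \qed

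\end{document}
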